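\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\mathbf{E}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\eo}{E_{\omega}}
\newcommand{\hp}{\hat P}
\newcommand{\hq}{\hat Q}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\R^d}
\newcommand{\cf}{\mathcal F}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Up}{\Upsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1:} {\it #2}\ }

\begin{document}

\begin{center}
{\Large\bf A short proof of strong disorder for the Brownian}\\[1mm]
{\Large\bf directed polymer in a Gaussian environment}
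\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the strong disorder theorem of Rovira and
Tindel. It consists in following one Gaussian random variable, the mass of
the noise at low frequencies, under a change of measure. The argument gives
strong disorder at every temperature as soon as the spectral measure $\hq$
of the environment satisfies $\int|\la|^{-2}\hq(d\la)=\infty$. This
condition is weaker than the original hypothesis, and for nonnegative
covariances it is also necessary.
\end{abstract}

\section{Introduction}

A directed polymer is a random path whose law is reweighted by a random
space-time potential. Its rigorous study goes back to \cite{IS} and
\cite{Bo}, and a first question is whether the normalized partition
function, a positive martingale, has a positive limit (weak disorder) or
tends to zero (strong disorder). We consider this question for the
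continuous model of Rovira and Tindel \cite{RT}, which has three
ingredients.

\begin{enumerate}
\item The path $\om$ is a standard Brownian motion in $\rd$, $d\ge1$,
started at $0$. Its law is $\hp$ and the corresponding expectation is
$\eo$. The same symbols are used for two independent copies $\om^1,\om^2$.

\item The environment is a real centered Gaussian field $B$, defined under
a probability $\bp$, with $\be[B(t,x)B(s,y)]=(s\wedge t)Q(x-y)$. Here
$$
Q(x)=\int_{\rd}e^{i\la\cdot x}\,\hq(d\la)
$$
for a finite, symmetric, nonzero measure $\hq\ge0$. In particular $Q$ is
continuous, $Q(0)>0$ and $|Q|\le Q(0)$. The function $Q$ may change sign.
The spectral representation of $B$, recalled in Section 2, is
$B(t,x)=\int_0^t\int_{\rd}e^{i\la\cdot x}M(ds,d\la)$.

\item The energy of a path is given by
$$
-H_t(\om)=\int_0^tB(ds,\om_s)
=\int_0^t\int_{\rd}e^{i\la\cdot\om_s}M(ds,d\la),
$$
and the normalized partition function at inverse temperature $\beta>0$ is
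$$
W_t=\eo[e_t(\om)],\qquad
e_t(\om)=\exp\Big(-\beta H_t(\om)-\frac{\beta^2Q(0)t}{2}\Big).
$$
\end{enumerate}

The results are expressed through the number
$$
\Up=\int_{\rd}\frac{\hq(d\la)}{|\la|^2}\in(0,\infty],
$$
with the convention $1/0=\infty$. We prove the following.
\begin{itemize}
\item If $\Up=\infty$, strong disorder holds for every $\beta>0$
(Theorem \ref{crit}).
\item The hypothesis of the main theorem of \cite{RT}, Theorem 4.1 there,
forces $\Up=\infty$. That theorem is thus recovered in full
(Theorem \ref{rt}).
\item If $Q\ge0$ and $\beta^2\Up<1$, weak disorder holds
(Proposition \ref{weak}). For $Q\ge0$, a weak disorder phase therefore
exists if and only if $\Up<\infty$.
\end{itemize}

Several approaches to strong disorder are available for this model. Rovira
and Tindel apply It\^o's formula to $W_t^\theta$, $0<\theta<1$. They bound
a two-replica term containing a negative power of $W_t$, and conclude by a
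comparison with a differential equation. Lacoin \cite{La} treats
$Q(x)\asymp|x|^{-\vartheta}$, $\vartheta<2$, by fractional moments, coarse
graining and a shift of the environment in boxes. For these covariances he
obtains the stronger conclusion that $W_t$ decays exponentially. Cao, Rang
and Wu \cite{CRW} reach $\vartheta=2$ in dimension $d\ge3$, as well as
critical product kernels, by combining an overlap criterion with a central
limit theorem in weak disorder. See also \cite{BC} for critical
correlations on the planar lattice, and \cite{MX} for related extinction
results on superprocesses.

Our proof uses the formula for an exponentially tilted Gaussian variable,
Markov's inequality and Chebyshev's inequality. It requires no stochastic
calculus, fractional moment, coarse graining, limit theorem for the polymer
measure or zero-one law.

The general principle is a known one: find an event which is rare under
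$\bp$ and typical under the size-biased law $W_t\,d\bp$. This law was used
for polymers by Birkner \cite{Bi}, and for the Brownian model with
short-range covariance by Mukherjee, Shamov and Zeitouni \cite{MSZ}; see
\cite[Section 4]{BCT} for a recent account. The use of a linear functional
of the noise comes from \cite{La}, which is the closest earlier argument.
What we add is the choice of that functional, namely the $M$-mass of the
region $\{s|\la|^2\le\ep\}$. Its variance and its shift are governed by the
same number, so that no estimate on $Q$ is needed. We are not aware of an
earlier statement of Theorem \ref{crit} for general $Q$.

Section 2 contains the preliminaries. Section 3 deals with weak disorder,
and serves only to show that the criterion is sharp. The proof of the main
theorem is in Section 4, which can be read directly after Section 2.

\section{The limit of the partition function}

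\subsection{Gaussian preliminaries}

Let $\nu(ds,d\la)=ds\,\hq(d\la)$ on $\R_+\times\rd$. The Gaussian measure
$M$ has control measure $\nu$, and is Hermitian since $B$ is real. In other
words, for $f\in L^2(\nu)$ with $f(s,-\la)=\overline{f(s,\la)}$, the
integrals $M(f)=\int f\,dM$ form a real centered Gaussian family, and
\begin{equation}\label{cov}
\be[M(f)M(g)]=\int f\bar g\,d\nu .
\end{equation}
In particular
$\be[H_t(\om^1)H_t(\om^2)]=\int_0^tQ(\om^1_s-\om^2_s)\,ds$. As usual, we
take $H_t$ jointly measurable in the path and the environment.

We need the following elementary case of the Cameron--Martin formula.

\begin{lemma}\label{tilt}
If $(X,N)$ is a real centered Gaussian vector and $c\in\R$, then
$$
\be\Big[e^{N-\frac12\be[N^2]}\,\1_{\{X\le c\}}\Big]
=\bp\big(X+\be[XN]\le c\big).
$$
\end{lemma}

\begin{proof}
Under the probability $e^{N-\be[N^2]/2}\,d\bp$, the Laplace transform of
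$X$ is $z\mapsto\exp(z\be[XN]+z^2\be[X^2]/2)$. This is also the Laplace
transform of $X+\be[XN]$ under $\bp$.
\end{proof}

\subsection{Weak and strong disorder}

Let $\cf_t$ be generated by the environment up to time $t$. For a fixed
path $\om$, the process $H_t(\om)$ is an $\cf_t$-Brownian motion with
variance $Q(0)t$. Hence $e_t(\om)$ is a positive martingale of mean one,
and so is $W_t$ by Fubini's theorem. We write $W_\infty$ for the almost
sure limit of $W_t$.

\begin{definition}
Strong disorder means that $\bp(W_\infty=0)=1$. Weak disorder means that
$\bp(W_\infty>0)=1$.
\end{definition}

The number $\Up$ is the mean total overlap of two free paths. Indeed,
$\gamma_s=\om^1_s-\om^2_s$ has characteristic function $e^{-s|\la|^2}$, so
that
\begin{equation}\label{m}
m(s):=\eo[Q(\gamma_s)]=\int_{\rd}e^{-s|\la|^2}\hq(d\la)\ge0,
\qquad \int_0^\infty m(s)\,ds=\Up .
\end{equation}

\section{The weak disorder regime}

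The argument of this section is classical. It combines the second moment
method of \cite{Bo} with Khas'minskii's expansion \cite{Kh}, as in
\cite[Section 2.1]{CRW}.

\begin{proposition}\label{weak}
If $Q\ge0$ and $\beta^2\Up<1$, then $\bp(W_\infty>0)=1$.
\end{proposition}

\begin{proof}
We first show that $\be[W_\infty]=1$, and then prove a zero-one law.

\step{1}{The second moment.}
For every $x\in\rd$,
$$
\eo[Q(x+\gamma_s)]
=\int_{\rd}\cos(\la\cdot x)\,e^{-s|\la|^2}\hq(d\la)\le m(s).
$$
Since $Q\ge0$, the Markov property gives
$\eo[\prod_{j=1}^nQ(\gamma_{s_j})]\le\prod_{j=1}^nm(s_j-s_{j-1})$ for
$0=s_0<s_1<\dots<s_n$. Expanding the exponential and using (\ref{m}), we
get
$$
\be[W_t^2]=\eo\Big[e^{\beta^2\int_0^tQ(\gamma_s)ds}\Big]
\le\sum_{n\ge0}(\beta^2\Up)^n<\infty .
$$
Thus $W_t\to W_\infty$ in $L^2$, and $\be[W_\infty]=1$.

\step{2}{The zero-one law.}
Let $W_{t,u}(y)$ be the normalized partition function on the time interval
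$[t,u]$ for a path started at $y$. This family is independent of $\cf_t$,
and $(W_{t,t+h}(y))_{h\ge0}$ has the law of $(W_h)_{h\ge0}$. By Step 1,
$W_{t,u}(y)$ converges in $L^1(\bp)$, uniformly in $y$, to a limit
$W_{t,\infty}(y)$. The Markov property gives
$W_u=\eo[e_t(\om)W_{t,u}(\om_t)]$. By independence and
$\be[e_t(\om)]=1$, we may let $u\to\infty$ in $L^1(\bp)$:
$$
W_\infty=\eo[e_t(\om)W_{t,\infty}(\om_t)].
$$
As $e_t>0$, the event $\{W_\infty=0\}$ coincides almost surely with
$\{\eo[W_{t,\infty}(\om_t)]=0\}$. It is therefore independent of every
$\cf_t$, hence of itself. By Step 1 its probability is not $1$, so it is
$0$.
\end{proof}

\section{The strong disorder regime}

At time $s$ the path is at a distance of order $\sqrt s$ from the origin.
The frequencies $|\la|\ll s^{-1/2}$ thus act in nearly the same way on most
paths, and their effect survives the averaging over $\om$. The next proof
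makes this precise.

\begin{theorem}\label{crit}
If $\Up=\infty$, then $\bp(W_\infty=0)=1$ for every $\beta>0$.
\end{theorem}

\begin{proof}
Fix $\ep,t>0$, and set
$$
A=\big\{(s,\la)\in[0,t]\times\rd:\ s|\la|^2\le\ep\big\},
\qquad X=M(\1_A).
$$
The set $A$ is symmetric in $\la$, so $X$ is a real centered Gaussian
variable. Its variance is
\begin{equation}\label{a}
a=\nu(A)=\int_{\rd}\Big(t\wedge\frac{\ep}{|\la|^2}\Big)\hq(d\la)
\in(0,\infty).
\end{equation}

\step{1}{$X$ is correlated with the energy of most paths.}
By (\ref{cov}), the covariance of $X$ and $-H_t(\om)$ is
$$
Y(\om)=\int_A\cos(\la\cdot\om_s)\,d\nu .
$$
Since $0\le1-\cos u\le u^2/2$, we have $a-Y\ge0$ and
$\eo[a-Y]\le\frac12\int_As|\la|^2d\nu\le\ep a/2$. Markov's inequality gives
\begin{equation}\label{markov}
\hp(Y<a/2)\le\ep .
\end{equation}

\step{2}{Change of measure.}
Let $c=\beta a/4$. By Fubini's theorem, Lemma \ref{tilt} with
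$N=-\beta H_t(\om)$, and (\ref{markov}),
$$
\be\big[W_t\1_{\{X\le c\}}\big]
=\eo\big[\bp\big(X+\beta Y(\om)\le c\big)\big]
\le\ep+\bp(X\le-c).
$$
Now $W_t\wedge1\le W_t\1_{\{X\le c\}}+\1_{\{X>c\}}$, so Chebyshev's
inequality yields
$$
\be[W_t\wedge1]\le\ep+\bp(|X|\ge c)\le\ep+\frac{16}{\beta^2a}.
$$
As $t\to\infty$, monotone convergence in (\ref{a}) gives
$a\to\ep\Up=\infty$. By bounded convergence,
$\be[W_\infty\wedge1]\le\ep$. Since $\ep$ is arbitrary, $W_\infty=0$ almost
surely.
\end{proof}

The main theorem of \cite{RT} now follows from (\ref{m}). The integrals in
its hypothesis are Lebesgue integrals.

\begin{theorem}[Rovira--Tindel]\label{rt}
Let $\beta>0$, let $p,q>1$ be conjugate exponents, and put
$\kappa=\frac12\beta^2Q(0)(1-4q)^2q^{-1}$. Given Borel sets
$\Lambda_s\subset\rd$, $s\ge0$, define
$$
v(s)=\inf_{x\in\Lambda_s}Q(x),\qquad
w(s)=v(s)\,\hp(\om^1_s-\om^2_s\notin\Lambda_s)^{1/p}\,e^{\kappa s}.
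$$
Suppose that
\begin{itemize}
\item[{\bf (H1)}] $\int_0^\infty v(s)\,ds=\infty$ and
$\int_0^\infty w(s)\,ds<\infty$.
\end{itemize}
Then $\bp(W_\infty=0)=1$.
\end{theorem}

\begin{proof}
By Theorem \ref{crit} and (\ref{m}), it suffices to show that
$\int_0^\infty m=\infty$. Write $r(s)=\hp(\gamma_s\notin\Lambda_s)$. When
$Q\ge0$, the claim is immediate from
$$
v=v(1-r)+vr\le m+w .
$$

For $Q$ of arbitrary sign we distinguish two cases. If
$r(s)\ge e^{-p\kappa s}$, the positive parts of $v$ and $w$ satisfy
$v^+(s)\le w^+(s)$. If $r(s)<e^{-p\kappa s}$, then $\Lambda_s$ is not
empty, and $|Q|\le Q(0)$ gives
$$
m(s)\ge v(s)(1-r(s))-Q(0)r(s)\ge v(s)-2Q(0)e^{-p\kappa s}.
$$
Since $m\ge0$, in both cases
$$
v^+(s)\le m(s)+w^+(s)+2Q(0)e^{-p\kappa s}.
$$
By (H1) and $\kappa>0$, the left-hand side has an infinite integral and the
last two terms are integrable. Hence $\int_0^\infty m=\infty$.
\end{proof}

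Only the positivity of $\kappa$ was used, so any $\kappa>0$ may be taken in
(H1). We end by making the criterion explicit for nonnegative covariances.

\begin{example}\label{ex}
Assume that $Q\ge0$.
\begin{enumerate}
\item If $d\le2$, strong disorder holds for every $\beta>0$.
\item If $d\ge3$, strong disorder holds for every $\beta>0$ if and only if
$\int_{\rd}Q(x)|x|^{2-d}dx=\infty$. For $Q(x)=\tilde Q(|x|)$, this reads
$\int_0^\infty u\tilde Q(u)\,du=\infty$.
\item In any dimension, if $Q(x)\ge c_1(1+|x|^2)^{-\alpha}$ with $c_1>0$
and $0<\alpha\le1$, strong disorder holds for every $\beta>0$.
\end{enumerate}
\end{example}

\begin{proof}
By (\ref{m}) and Tonelli's theorem,
$$
\Up=\int_{\rd}Q(x)
\Big(\int_0^\infty(4\pi s)^{-d/2}e^{-|x|^2/(4s)}\,ds\Big)dx .
$$
For $d\le2$ the inner integral is infinite, and $Q>0$ near the origin, so
$\Up=\infty$. For $d\ge3$ it is a positive constant times $|x|^{2-d}$.
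Statements 1 and 2 follow from Theorem \ref{crit} and Proposition
\ref{weak}. They imply statement 3, because
$\int_0^\infty u(1+u^2)^{-\alpha}du=\infty$ for $\alpha\le1$.
\end{proof}

Statement 3 contains Example 4.2 of \cite{RT}, where $\alpha<\frac12$.
Under two-sided bounds on $Q$, the cases $\alpha<1$ and $\alpha=1$ are
covered by \cite{La} and \cite{CRW}. Statement 2 shows that the condition
$\int_0^\infty u\tilde Q(u)\,du<\infty$, proved in \cite{RT} to be
sufficient for weak disorder at small $\beta$, is also necessary. Finally,
the conclusion of Theorem \ref{crit} cannot be improved to exponential
decay: for $d\ge3$ and $Q(x)\asymp(1+|x|)^{-2}$, one has
$t^{-1}\log W_t\to0$ at small $\beta$ by \cite[Theorem 1.2]{CRW}.

\begin{thebibliography}{99}

\bibitem{BCT} Berger, Q.; Caravenna, F.; Turchi, N. (2025). Strong disorder
for Stochastic Heat Flow and 2D directed polymers. arXiv:2508.02478.

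\bibitem{BC} Berger, Q.; Cottini, F. (2026). Free energy and phase
transition for 2D directed polymers with critical spatial correlations.
arXiv:2608.30829.

\bibitem{Bi} Birkner, M. (2004). A condition for weak disorder for directed
polymers in random environment. {\it Electron. Comm. Probab.} {\bf 9},
22--25.

\bibitem{Bo} Bolthausen, E. (1989). A note on the diffusion of directed
polymers in a random environment. {\it Comm. Math. Phys.} {\bf 123},
529--534.

\bibitem{CRW} Cao, J.; Rang, G.; Wu, J. (2026). Disorder thresholds and
free energy of Brownian directed polymers with product and radial spatial
correlations. arXiv:2608.29501.

\bibitem{IS} Imbrie, J.; Spencer, T. (1988). Diffusion of directed polymers
in a random environment. {\it J. Statist. Phys.} {\bf 52}, 609--626.

\bibitem{Kh} Khas'minskii, R. Z. (1959). On positive solutions of the
equation $\mathfrak{A}u+Vu=0$. {\it Theory Probab. Appl.} {\bf 4},
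309--318.

\bibitem{La} Lacoin, H. (2011). Influence of spatial correlation for
directed polymers. {\it Ann. Probab.} {\bf 39}, 139--175.

\bibitem{MSZ} Mukherjee, C.; Shamov, A.; Zeitouni, O. (2016). Weak and
strong disorder for the stochastic heat equation and the continuous
directed polymer in $d\ge3$. arXiv:1601.01652.

\bibitem{MX} Mytnik, L.; Xiong, J. (2007). Local extinction for
superprocesses in random environments. {\it Electron. J. Probab.} {\bf 12},
1349--1378.

\bibitem{RT} Rovira, C.; Tindel, S. (2005). On the Brownian directed
polymer in a Gaussian random environment. {\it J. Funct. Anal.} {\bf 222},
178--201. Statement numbers refer to arXiv:math/0409135.

\end{thebibliography}
\end{document}
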